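\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\title{Saturation for trees of fusion systems: a fixed vertex is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Semeraro's saturation theorem for the completion of a tree of fusion systems. The tree hypothesis is used once, to find a fixed vertex. One elementary extension lemma then replaces both the path-lifting argument of the original proof and Puig's theorem that saturation can be checked on centric subgroups. Nothing is assumed about the edge fusion systems.
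\end{abstract}

\maketitle

\section{The theorem}

A \emph{tree of fusion systems} consists of a tree $\T$, a fusion system $\F_x$ on a finite $p$-group $S_x$ for each vertex or edge $x$, and an injective morphism $\F_e\to\F_v$ whenever $v$ is an end of the edge $e$. It \emph{satisfies $(H)$} if there is a vertex $v_*$ such that, for each vertex $v\ne v_*$, the map $S_e\to S_v$ is an isomorphism for the edge $e$ leading from $v$ towards $v_*$.

Under $(H)$, the paths to $v_*$ identify every $S_x$ with a subgroup of $S=S_{v_*}$, and the morphisms $\F_e\to\F_v$ become inclusions. The \emph{completion} $\F=\F_\T$ is the fusion system on $S$ generated by the $\F_v$. This is the colimit of the diagram, since a homomorphism defined on $S$ preserves the fusion in $\F$ exactly when it preserves the fusion in every $\F_v$.

Let $P\le S$. For $\alpha\in\Hom_\F(P,S_x)$ put
\[
[\alpha]_x=\{\alpha\gamma \mid \gamma\in\Hom_{\F_x}(P\alpha,S_x)\},
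\]
where maps act on the right. The \emph{orbit graph} $\Gamma(P)$ has as vertices the classes $[\alpha]_v$, labelled by the vertices $v$ of $\T$, and as edges the classes $[\alpha]_e$, labelled by the edges $e$ of $\T$. If $e$ joins $v$ to $w$, then $[\alpha]_e$ joins $[\alpha]_v$ to $[\alpha]_w$. In \cite{Sem} this graph is called $\Rep_{\F_\T}(P,\F)$.

\begin{theorem}[{Semeraro \cite[Theorem B]{Sem}}]\label{main}
Let $\F$ be the completion of a tree of fusion systems which satisfies $(H)$ and whose vertex systems $\F_v$ are saturated. Assume that
\begin{itemize}
\item[(a)] for each vertex $v$, the group $S_v$ and all $\F_v$-essential subgroups are $\F$-centric;
\item[(b)] $\Gamma(P)$ is a tree for each $\F$-centric subgroup $P$.
\end{itemize}
Then $\F$ is saturated.
\end{theorem}

\subsection*{Previous work}
For trees of finite groups the theorem is due to Broto, Levi and Oliver \cite[Theorem 4.2]{BLO}, whose proof uses homotopy theory. A short proof for an amalgam of two finite groups, when centric subgroups fix finite subtrees of the Bass--Serre tree, appears in \cite[Theorem 2.5]{PS1}.

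The only earlier proof of the general statement known to me is Semeraro's. It has three parts. It reduces to centric subgroups by quoting Puig's theorem \cite[Theorem 3.8]{Puig}, \cite[Theorem 2.2]{BCGLO}, on which \cite{PS1} also relies. It obtains the Sylow axiom from a fixed point in $\Gamma(P)$. It obtains the extension axiom by lifting paths along restriction maps $\Gamma(Q)\to\Gamma(P)^{\Aut_Q(P)}$ \cite[Proposition 4.3]{Sem}.

\subsection*{What is new}
We keep Semeraro's fixed point and remove the other two parts.

First, the fixed vertex also gives the extension axiom for automorphisms, and this turns out to be all that is needed from the graph. We use no restriction maps, fixed subtrees or path lifting. Consequently (b) can be weakened to a condition that mentions no graph. We also avoid a step of the original proof that fails as written. Both points are explained in Section~\ref{remarks}.

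Second, everything else follows from Lemma~\ref{ext}, a short maximal-counterexample argument. The same lemma passes from automorphisms to arbitrary isomorphisms and from centric to arbitrary subgroups. We therefore quote no saturation criterion. Beyond the definitions, we use only Sylow's theorem, the growth of normalisers in $p$-groups, and Alperin's fusion theorem, which translates hypothesis (a).

The intermediate criterion, Proposition~\ref{crit}, is not claimed as a new statement. It is a variant of the surjectivity criterion in \cite[Theorem 6.16]{Craven} (see \cite[Theorem 2.3]{PS2}), and it contains Puig's theorem in the form used in \cite{Sem}. Our proof of it borrows Puig's $K$-normalisers, and borrows from \cite[\S2]{BCGLO} the downward induction and the splitting of the extension axiom into two halves. Lemma~\ref{ext} takes the place of the analysis of fully normalised pairs and normaliser subsystems carried out there.

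\section{Conventions}

Let $\F$ be a fusion system on $S$. Unless another system is named, all morphisms, extensions and conjugates are taken in $\F$. We write $c_g$ for $x\mapsto g^{-1}xg$. For an isomorphism $\varphi\colon P'\to P$ and $a\in\Aut(P')$, put $a^\varphi=\varphi^{-1}a\varphi$ and
\[
N_\varphi=\{g\in N_S(P')\mid c_g^{\,\varphi}\in\Aut_S(P)\}.
\]
If an extension $\psi$ of $\varphi$ is defined at $g\in N_S(P')$, then $g\psi\in N_S(P)$ and $c_g^{\,\varphi}=c_{g\psi}$.

A subgroup $P\le S$ is
\begin{itemize}
\item \emph{fully normalised} if $|N_S(P)|\ge|N_S(P')|$ for all conjugates $P'$ of $P$;
\item \emph{fully automised} if $\Aut_S(P)$ is a Sylow $p$-subgroup of $\Aut_\F(P)$;
\item \emph{receptive} if every isomorphism $\varphi$ onto $P$ extends to $N_\varphi$;
\item \emph{centric} if $C_S(P')\le P'$ for all conjugates $P'$ of $P$;
\item \emph{essential} if it is centric and $\Out_\F(P)$ has a strongly $p$-embedded subgroup.
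\end{itemize}
Call a subgroup \emph{saturated} if it has a conjugate that is fully automised and receptive. The system $\F$ is \emph{saturated} if all subgroups of $S$ are. This is the standard definition \cite[Definition I.2.2]{AKO}, due to Roberts and Shpectorov. It is equivalent to the one in \cite{Sem} by \cite[Proposition I.2.5]{AKO}.

Alperin's fusion theorem \cite[Theorem I.3.5]{AKO} states that a saturated fusion system on $S$ is generated by its automorphisms of $S$ and of the essential subgroups. In a system generated by groups of automorphisms, every morphism is a composite of restrictions of these automorphisms and of inner automorphisms of $S$.

\section{The fixed vertex}\label{tree}

Call $P$ \emph{good} if it is fully automised and every $\theta\in\Aut_\F(P)$ extends to $N_\theta$. We prove the following in Section~\ref{induction}.

\begin{proposition}\label{crit}
Let $\F$ be a fusion system generated by automorphisms of centric subgroups. If every centric subgroup has a good conjugate, then $\F$ is saturated.
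\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By (a) and Alperin's theorem for the systems $\F_v$, the system $\F$ is generated by automorphisms of centric subgroups. So it suffices to find a good conjugate of a given centric subgroup $P$.

The finite group $G=\Aut_\F(P)$ acts on the tree $\Gamma(P)$ by $g[\alpha]_x=[g\alpha]_x$. Take the finite subtree spanned by an orbit of vertices, and repeatedly remove all its leaves until one vertex or one edge remains. What remains is $G$-invariant. The two ends of an edge have different labels, so in either case $G$ fixes a vertex $[\alpha]_v$.

Choose the representative $\alpha$ so that $R=P\alpha$ is fully automised and receptive in $\F_v$. The equation $[g\alpha]_v=[\alpha]_v$ says that $g^\alpha\in\Aut_{\F_v}(R)$. Hence
\[
\Aut_\F(R)=G^\alpha=\Aut_{\F_v}(R).
\]
The Sylow $p$-subgroup $\Aut_{S_v}(R)$ of this group lies in the $p$-subgroup $\Aut_S(R)$, so the two are equal and $R$ is fully automised in $\F$. Since $C_S(R)\le R\le S_v$, it also follows that $N_S(R)=N_{S_v}(R)$. Thus each $\theta\in\Aut_\F(R)$ lies in $\F_v$ and has the same group $N_\theta$ in $\F_v$ as in $\F$. It extends to $N_\theta$ because $R$ is receptive in $\F_v$. So $R$ is good.
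\end{proof}

\section{Extending morphisms}\label{induction}

In this section $\F$ is any fusion system on $S$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $R$ is saturated and $D$ is a $p$-subgroup of $\Aut_\F(R)$, then there is an isomorphism $\beta$ from $R$ onto a receptive subgroup with $D^\beta\le\Aut_S(R\beta)$.
\end{itemize}
Indeed, map $R$ onto a fully automised receptive conjugate, and adjust by an automorphism of that conjugate using Sylow's theorem.

Call a morphism with domain $P'$ \emph{extendable} if it extends to some $Q$ with $P'<Q\le N_S(P')$. Since normalisers grow in $p$-groups, this holds as soon as it extends to any subgroup properly containing $P'$.

\begin{lemma}\label{ext}
Let $P$ be fully normalised, and suppose that all subgroups of order greater than $|P|$ are saturated. Let $\varphi\colon P'\to P$ be an extendable isomorphism. Then
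\begin{itemize}
\item[(i)] some isomorphism $P'\to P$ extends to $N_S(P')$;
\item[(ii)] $\varphi$ extends to $N_\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a group $K$ with $\Aut_S(P)\le K\le\Aut_\F(P)$, and put
\[
N^K_\varphi=\{g\in N_S(P')\mid c_g^{\,\varphi}\in K\}.
\]
This group depends only on the coset $\varphi K$. We claim that \emph{some member of $\varphi K$ extends to $N^K_\varphi$}. For $K=\Aut_\F(P)$ this is (i). For $K=\Aut_S(P)$ it gives (ii), after composing with an inner automorphism of $S$.

Suppose the claim is false. Among all counterexamples $\varphi\colon P'\to P$, with $P'$ allowed to vary, and all their extensions to isomorphisms $\psi\colon Q\to R$ with $P'<Q\le N_S(P')$, choose one with $|Q|$ maximal. Write $N=N^K_\varphi$. We have $Q\le N$ because $\Aut_S(P)\le K$, and $Q\ne N$ because $\varphi$ is a counterexample. As $P$ is fully normalised, $|R|<|N|\le|N_S(P)|$. Therefore
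\[
U=N_N(Q)>Q\qquad\text{and}\qquad V=N_{N_S(P)}(R)>R.
\]

Both $\Aut_U(Q)^\psi$ and $\Aut_V(R)$ are $p$-subgroups of
\[
A=\{a\in\Aut_\F(R)\mid Pa=P,\ a|_P\in K\}.
\]
Replacing $\psi$ by $\psi a$ and $\varphi$ by $\varphi\,(a|_P)$, with $a\in A$, does not change $\varphi K$. So we may assume that both subgroups lie in one Sylow $p$-subgroup $D$ of $A$. Take $\beta$ as in $(*)$. Then $U\le N_{\psi\beta}$ and $V\le N_\beta$. Hence $\psi\beta$ extends to some $\lambda\colon U\to S$, and $\beta$ extends to some $\mu\colon V\to S$.

The isomorphism $\chi=(\beta|_P)^{-1}\colon P\beta\to P$ extends to $\mu^{-1}$ on $V\mu\le N_S(P\beta)$, and $|V\mu|>|Q|$. By maximality, $\chi$ is not a counterexample. So for some $k\in K$ the map $\chi k$ has an extension $\gamma\colon N^K_\chi\to S$.

Now $(\lambda|_{P'})\chi=\varphi$. For $u\in U$ this gives $c_{u\lambda}^{\,\chi}=c_u^{\,\varphi}\in K$, so $U\lambda\le N^K_\chi$. Thus $\lambda\gamma$ is defined on $U$ and extends $\varphi k$. But $\varphi k$ is also a counterexample and $Q<U\le N_S(P')$, contrary to the choice of $Q$.
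\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
Let $\cP$ be a conjugacy class of subgroups. By downward induction, assume that all subgroups of larger order are saturated. If $\cP$ is not centric, choose any fully normalised $P\in\cP$. If $\cP$ is centric, choose a good $P\in\cP$. This too is fully normalised, since then $|N_S(P')|=|Z(P)|\,|\Aut_S(P')|$ for all $P'\in\cP$. In both cases Lemma~\ref{ext} applies to $P$. We show that $P$ is fully automised and receptive.

By hypothesis, each isomorphism between members of $\cP$ factors as
\begin{equation}\label{chain}
P_0\xrightarrow{\ \varphi_1\ }P_1\xrightarrow{\ \varphi_2\ }\cdots\xrightarrow{\ \varphi_n\ }P_n,
\end{equation}
where each isomorphism $\varphi_i$ is the restriction of an automorphism of a centric subgroup. So either $\varphi_i$ is extendable, or $P_{i-1}=P_i$ is that centric subgroup.

\smallskip\noindent
\emph{Step 1: for each $P'\in\cP$ there is a morphism $\tau\colon N_S(P')\to N_S(P)$ with $P'\tau=P$.}

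Take a chain \eqref{chain} from $P_0=P'$ to $P_n=P$. We find such a map $\tau_i$ for each $P_i$, working backwards from $\tau_n=\mathrm{id}$. If $P_{i-1}=P_i$, put $\tau_{i-1}=\tau_i$. Otherwise $\varphi_i$ is extendable. So is $\varphi_i\tau_i\colon P_{i-1}\to P$, because $\tau_i$ is defined on all of $N_S(P_i)$. Now Lemma~\ref{ext}(i) provides $\tau_{i-1}$.

\smallskip\noindent
\emph{Step 2: $P$ is good.}

We may assume that $\cP$ is not centric. Then $C_S(P')\not\le P'$ for some $P'\in\cP$, and Step~1 shows that $C=PC_S(P)$ properly contains $P$.

Factor $\theta\in\Aut_\F(P)$ as in \eqref{chain}. Every $\varphi_i$ is now extendable. Choose maps $\tau_i$ for the $P_i$ by Step~1, with $\tau_0=\tau_n=\mathrm{id}$. Then $\theta$ is the product of the extendable automorphisms $\theta_i=\tau_{i-1}^{-1}\varphi_i\tau_i$ of $P$. By Lemma~\ref{ext}(ii), each $\theta_i$ extends to $N_{\theta_i}\ge C$, and the extension maps $C$ onto itself. Hence $\theta$ extends to an automorphism of $C$. In particular $\theta$ is extendable, so it extends to $N_\theta$ by Lemma~\ref{ext}(ii).

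We have also shown that restriction maps $B=\{b\in\Aut_\F(C)\mid Pb=P\}$ onto $\Aut_\F(P)$. So a Sylow $p$-subgroup $D$ of $B$ restricts to a Sylow $p$-subgroup of $\Aut_\F(P)$. As $C$ is saturated, $(*)$ gives $\beta$ with $D^\beta\le\Aut_S(C\beta)$. Restricting to $P\beta$, we see that $P\beta$ is fully automised. Step~1 embeds $\Aut_S(P\beta)$ in $\Aut_S(P)$, so $P$ is fully automised too.

\smallskip\noindent
\emph{Step 3: $P$ is receptive.}

Let $\varphi\colon P'\to P$ be an isomorphism. Take $\tau$ from Step~1 and write $\varphi=(\tau|_{P'})\theta$ with $\theta\in\Aut_\F(P)$. By Step~2, $\theta$ has an extension $\bar\theta$ to $N_\theta$. Since $c_{g\tau}^{\,\theta}=c_g^{\,\varphi}$ for $g\in N_S(P')$, we have $N_\varphi\tau\le N_\theta$. Thus $(\tau|_{N_\varphi})\bar\theta$ extends $\varphi$ to $N_\varphi$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two remarks}\label{remarks}

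\subsection*{A stronger statement}
Section~\ref{tree} used the tree only to obtain the equality $\Aut_\F(R)=\Aut_{\F_v}(R)$. That equality persists when $R$ is replaced by an $\F_v$-conjugate. So the same proof gives the following.

\begin{theorem}
Let a fusion system $\F$ on $S$ be generated by any family of saturated subsystems $\F_v$ on subgroups $S_v\le S$. Assume that each $S_v$ and all $\F_v$-essential subgroups are $\F$-centric. Assume also that every $\F$-centric subgroup has an $\F$-conjugate $R$ such that $R\le S_v$ and $\Aut_\F(R)=\Aut_{\F_v}(R)$ for some $v$. Then $\F$ is saturated.
\end{theorem}

\subsection*{The edge systems}
Theorem~\ref{main} does not assume that the $\F_e$ are saturated. In order to lift paths, the proof in the arXiv version of \cite{Sem} first replaces each $\F_e$ by the trivial system $\F_{S_e}(S_e)$, asserting that (b) is preserved. This need not be so. Let $\T$ be a single edge, let $p=3$, and let all three systems be the fusion system of $\operatorname{Sym}(3)$ on $S=C_3$. The only centric subgroup is $S$, and $\Gamma(S)$ is a single edge. After the replacement, $\Gamma(S)$ has two vertices joined by two edges. The proof above makes no such replacement, and establishes the theorem as stated for arbitrary edge systems.

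\end{document}
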